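\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=\roman*),ref=\roman*)}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lin}{lin}
\newcommand{\D}{\mathop{}\!\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hp}{\cH^{+}}
\newcommand{\Dbar}{\overline{\cD}}
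\newcommand{\df}{\coloneqq}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Affine processes via a minimum principle]{Affine pure-jump processes on
positive Hilbert-Schmidt operators via a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cox, Karbach and Khedher
that every admissible parameter set gives rise to an affine Markov process on
the cone of positive self-adjoint Hilbert-Schmidt operators. The known proofs
obtain the process as a limit of finite-activity or finite-rank processes. Ours
needs no approximating processes. The generalized Riccati equations define the
semigroup on linear combinations of exponentials, and admissibility gives a
minimum principle for its generator. A single comparison argument then yields
both the positivity of the semigroup and the second moment bound, the latter
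with explicit constants. The argument also works for jump measures whose large
jumps have only a first moment.
\end{abstract}
\maketitle

\section{Introduction}
This article gives a direct construction of the \emph{affine pure-jump
processes} introduced by Cox, Karbach and Khedher~\cite{CKK22} as models for
infinite-dimensional stochastic covariance.

Let $(\cH,\ip{\cdot}{\cdot})$ be the space of self-adjoint Hilbert-Schmidt
operators on a separable Hilbert space, and let $\Hp$ be its positive cone. A
time-homogeneous Markov process $X$ on $\Hp$ is called \emph{affine} if
\begin{equation}\label{eq:affine}
 \mathbb{E}\big[\E^{-\ip{X_t}{u}}\,\big|\,X_0=x\big]
 =\E^{-\phi(t,u)-\ip{x}{\psi(t,u)}},\qquad t\geq0,\quad u,x\in\Hp,
\end{equation}
for some $\phi(t,u)\geq0$ and $\psi(t,u)\in\Hp$. In short form, the result we
reprove reads as follows. The full statement, which includes a moment bound and
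the generator, is Theorem~\ref{thm:main}.

\begin{theorem}[\cite{CKK22}]
For every admissible parameter set $(b,B,m,\mu)$, the generalized Riccati
equations~\eqref{eq:riccati} have a unique solution $(\phi,\psi)$, and there is
a Markov process on $\Hp$ satisfying~\eqref{eq:affine}.
\end{theorem}

The difficulty is that $\Hp$ has empty interior and is not locally compact,
while the jumps may have infinite variation and state-dependent intensity. We
know of two proofs. The original one~\cite{CKK22} removes the small jumps and
builds the resulting semigroups with a perturbation theorem for generalized
Feller semigroups~\cite{CT20}. It then differentiates the Riccati flow twice in
the initial value to bound these semigroups uniformly, and passes to the limit
with a Trotter-Kato theorem. The second proof, by Karbach~\cite{Kar23}, starts
from the existence theory for matrix-valued affine processes~\cite{CFMT11}. It
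proceeds through Galerkin approximation, tightness in Skorohod space and
martingale problems, and also yields c\`adl\`ag paths and convergence rates.

Our starting point is that~\eqref{eq:affine} already prescribes the semigroup on
the algebra spanned by the exponentials. The essential point to prove is that
it preserves positivity there. If a smooth function $f$ attains its minimum over
$\Hp$ at $x$, then
\[
 f'(x)\in\Hp\qquad\text{and}\qquad\ip{f'(x)}{x}=0.
\]
These are exactly the pairs to which the admissibility conditions apply, and
those conditions give at once that the generator applied to $f$ is nonnegative
at $x$. Adding a multiple of $1+\norm{x}^2$ forces minima to exist, by weak
compactness, and the usual proof of the parabolic minimum principle goes
through. The resulting inequality also supplies the countable additivity and
the second moments of the transition probabilities.

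The ingredients have a long history. Ethier and Kurtz~\cite{EK81} combined the
positive maximum principle with an invariant algebra of test functions on a
compact state space. For the use of this principle in martingale problems for
polynomial and measure-valued affine processes, see~\cite{CLS18,CGDS22}. Closest
to our argument are the weighted maximum principle and the weighted Riesz
theorem of D\"orsek and Teichmann~\cite[Theorems 3.3 and 2.4]{DT10}.
Proposition~\ref{prop:comparison} and Lemma~\ref{lem:measure} are elementary
counterparts of these results, proved here from scratch. The algebra of
exponentials, the weight $1+\norm{x}^2$ and the weak topology all appear
in~\cite{CKK22}. Proving invariance for an ordinary differential equation by
differentiating the distance to the set is classical~\cite{Bre70}; see
also~\cite[Appendix A]{GO26} for cones. Our contribution is to apply the minimum
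principle directly to the explicit exponential-affine solutions, which makes
the approximations of~\cite{CKK22,Kar23} unnecessary.

\subsection{Layout of the article}
Section~\ref{sec:main} introduces the parameters and states the theorem. It also
records a necessary correction to the definition of the weak generator
in~\cite{CKK22}, see Remark~\ref{rem:generator}. We solve the Riccati equations
in Section~\ref{sec:riccati} and construct the process in
Section~\ref{sec:existence}. Section~\ref{sec:outlook} treats the first moment
case. Appendix~\ref{sec:appendix} states the textbook theorems that we use. No
result from the papers discussed above enters the proof.

\subsection{Notation}
We write $\lin$ for the linear span, $\cB(S)$ for the Borel $\sigma$-algebra of
$S$, $C_b(S)$ for the bounded continuous real functions on $S$, and $\cL(\cH)$
for the bounded operators on $\cH$. The gradient of $f$ is $f'$. Topological
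terms refer to the norm unless we say ``weakly''.

\subsection{Setting}\label{ssec:setting}
Let $H$ be a separable infinite-dimensional real Hilbert space. The self-adjoint
Hilbert-Schmidt operators on $H$ form a separable Hilbert space $\cH$ under
$\ip{x}{y}=\operatorname{Tr}(xy)$. The cone $\Hp$ of positive operators is
\emph{self-dual}: $v\in\Hp$ if and only if $\ip{v}{x}\geq0$ for all $x\in\Hp$.
In particular it is weakly closed.

By the spectral theorem, $u\in\cH$ decomposes as $u=u^+-u^-$ with $u^\pm\in\Hp$
and $\ip{u^+}{u^-}=0$. For $u,v\in\cH$, expanding the squares gives
\begin{gather*}
 \norm{u-v}^2=\norm{u^+-v^+}^2+\norm{u^--v^-}^2+2\ip{u^+}{v^-}+2\ip{u^-}{v^+},\\
 \norm{v^-}^2-\norm{u^-}^2+2\ip{u^-}{v-u}=\norm{u^--v^-}^2+2\ip{u^-}{v^+}.
\end{gather*}
All terms on the right are nonnegative, so the second line lies in
$[0,\norm{u-v}^2]$. Hence
\begin{equation}\label{eq:parts}
 u\mapsto u^+\text{ is $1$-Lipschitz},\qquad
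 u\mapsto\norm{u^-}^2\text{ has Fr\'echet gradient }-2u^-.
\end{equation}

For $u,x\in\Hp$ put
\[
 e_u(x)\df\E^{-\ip{x}{u}},\qquad \cD\df\lin\{e_u\colon u\in\Hp\},\qquad
 \rho(x)\df1+\norm{x}^2.
\]
The function $\rho$ is weakly lower semicontinuous. The space $\cD$ is an
algebra of bounded weakly continuous functions on $\Hp$ and contains $e_0=1$. It
generates $\cB(\Hp)$, because $\ip{\cdot}{h}=\log e_{h^-}-\log e_{h^+}$ for
$h\in\cH$ and $\cH$ is separable.

Finally, let $E\df\Hp\setminus\{0\}$ and
$\chi(\xi)\df\xi\mathbf{1}_{\{\norm{\xi}\leq1\}}$. An \emph{$\Hp$-valued
measure} is a map $\mu\colon\cB(E)\to\Hp$ such that $\ip{\mu(\cdot)}{h}$ is
countably additive for all $h\in\cH$. For bounded measurable $g\colon E\to\R$,
the integral $\int_E g\D\mu\in\cH$ is the vector representing the functional
$h\mapsto\int_E g\D\ip{\mu}{h}$. This functional is bounded in absolute value by
$\norm{g}_\infty\ip{\mu(E)}{h^++h^-}$, so
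\begin{equation}\label{eq:mu}
 \Big\|\int_E g\D\mu\Big\|\leq\norm{g}_\infty\norm{\mu(E)}.
\end{equation}

\section{Admissible parameters and statement of the main result}\label{sec:main}
The following conditions are those of~\cite[Definition 2.3]{CKK22}.

\begin{definition}\label{def:admissible}
Let $b\in\cH$ and $B\in\cL(\cH)$, let $m$ be a measure on $\cB(E)$, and let
$\mu$ be an $\Hp$-valued measure on $\cB(E)$. The set $(b,B,m,\mu)$ is
\emph{admissible} if
\begin{enumerate}
\item $\int_E\norm{\xi}^2\,m(\D\xi)<\infty$, and there is $I_m\in\cH$ such that,
 for all $h\in\cH$, the function $\ip{\chi(\cdot)}{h}$ is $m$-integrable with
 integral $\ip{I_m}{h}$;
\item\label{it:b} for all $u\in\Hp$,
 \[ \int_E\ip{\chi(\xi)}{u}\,m(\D\xi)\leq\ip{b}{u}; \]
\item\label{it:B} for all $u,x\in\Hp$ with $\ip{u}{x}=0$,
 \[ \int_E\ip{\chi(\xi)}{u}\,\frac{\ip{\mu(\D\xi)}{x}}{\norm{\xi}^2}
    \leq\ip{B(x)}{u}. \]
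\end{enumerate}
\end{definition}

Condition~\ref{it:B} merges conditions iii) and iv) of~\cite{CKK22}. From now on
we fix an admissible set and write, for $x\in\Hp$,
\begin{align*}
 \nu(x,\D\xi)&\df m(\D\xi)+\frac{\ip{\mu(\D\xi)}{x}}{\norm{\xi}^2},\\
 c&\df1+\norm{b}+\norm{B}_{\cL(\cH)}+\int_E\norm{\xi}^2\,m(\D\xi)+\norm{\mu(E)}.
\end{align*}
We shall use the bounds
\begin{equation}\label{eq:bounds}
 \norm{\xi-\chi(\xi)}\leq\norm{\xi}^2,\qquad
 \norm{b+B(x)}+\int_E\norm{\xi}^2\,\nu(x,\D\xi)\leq c\,(1+\norm{x}).
\end{equation}
For $u\in\Hp$ let $g(u,\xi)\df1-\E^{-\ip{\xi}{u}}-\ip{\chi(\xi)}{u}$ and
\[
 F(u)\df\ip{b}{u}+\int_E g(u,\xi)\,m(\D\xi),\qquad
 R(u)\df B^*(u)+\int_E g(u,\xi)\,\frac{\mu(\D\xi)}{\norm{\xi}^2}.
\]

\begin{lemma}\label{lem:FR}
The maps $F\colon\Hp\to\R$ and $R\colon\Hp\to\cH$ are well defined, vanish at
$0$, and are Lipschitz on bounded sets. For $u,x\in\Hp$,
\begin{equation}\label{eq:signs}
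 F(u)\geq0,\qquad \ip{R(u)}{u}\leq c\norm{u}^2,\qquad
 \ip{R(u)}{x}\geq0\ \text{ if }\ \ip{u}{x}=0.
\end{equation}
\end{lemma}

\begin{proof}
The gradient of $g(\cdot,\xi)$ at $u\in\Hp$ is $\E^{-\ip{\xi}{u}}\xi-\chi(\xi)$.
Its norm is at most $\norm{u}\norm{\xi}^2$ if $\norm{\xi}\leq1$, and at most
$\norm{\xi}$ otherwise. So for $u,v\in\Hp$ of norm at most $r$,
\[
 |g(u,\xi)-g(v,\xi)|\leq(1+r)\norm{\xi}^2\norm{u-v}.
\]
Together with $g(0,\xi)=0$ and~\eqref{eq:mu}, this proves the first sentence.
Since $0\leq1-\E^{-s}\leq s$ for $s\geq0$, we also have
\[
 -\ip{\chi(\xi)}{u}\leq g(u,\xi)\leq\ip{\xi-\chi(\xi)}{u}\leq\norm{\xi}^2\norm{u}.
\]
The upper bound gives the second inequality in~\eqref{eq:signs}. The lower bound
and conditions~\ref{it:b} and~\ref{it:B} give the first and the third.
\end{proof}

The \emph{generalized Riccati equations} with initial value $u\in\Hp$ are
\begin{equation}\label{eq:riccati}
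 \begin{cases}
 \partial_t\phi(t,u)=F(\psi(t,u)), & \phi(0,u)=0,\\
 \partial_t\psi(t,u)=R(\psi(t,u)), & \psi(0,u)=u.
 \end{cases}
\end{equation}
By a \emph{solution} we mean a $C^1$ map from $[0,\infty)$ to
$[0,\infty)\times\Hp$ satisfying~\eqref{eq:riccati}.

For $f$ in the space $\cC\df\cD+\R\rho$ and $x\in\Hp$, define
\begin{equation}\label{eq:G}
 \cG f(x)\df\ip{b+B(x)}{f'(x)}
 +\int_E\big(f(x+\xi)-f(x)-\ip{\chi(\xi)}{f'(x)}\big)\,\nu(x,\D\xi).
\end{equation}
Each such $f$ is the restriction of a smooth function on $\cH$ whose second
derivative is bounded on $\Hp$. The gradient $f'(x)$ depends only on the
restriction, since $\cH=\Hp-\Hp$. By Taylor's formula and~\eqref{eq:bounds}, for
fixed $x$ the integrand is bounded by a multiple of $\norm{\xi}^2$. Thus $\cG$
is a well-defined linear map on $\cC$.

For a Markov transition semigroup $(P_t)_{t\geq0}$ on $\Hp$, we say that
$f\in C_b(\Hp)$ lies in the domain of the \emph{weak generator} $\cA$ if the
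limit $\cA f\df\lim_{t\downarrow0}(P_tf-f)/t$ exists pointwise, is continuous
with at most linear growth, and satisfies
\begin{equation}\label{eq:dynkin}
 P_tf(x)=f(x)+\int_0^tP_s\cA f(x)\D s,\qquad t\geq0,\quad x\in\Hp.
\end{equation}

\begin{theorem}\label{thm:main}
Let $(b,B,m,\mu)$ be admissible and let $\omega\df4c$. For each $u\in\Hp$ the
equations~\eqref{eq:riccati} have a unique solution. There is a time-homogeneous
$\Hp$-valued Markov process $X$, with transition semigroup $(P_t)_{t\geq0}$,
such that for all $t\geq0$ and $u,x\in\Hp$,
\begin{gather}
 P_te_u(x)=\E^{-\phi(t,u)-\ip{x}{\psi(t,u)}},\label{eq:main-affine}\\
 \mathbb{E}\big[1+\norm{X_t}^2\,\big|\,X_0=x\big]
 \leq\E^{\omega t}(1+\norm{x}^2).\label{eq:main-moment}
\end{gather}
Moreover, $\cD\subseteq\dom(\cA)$ and $\cA f=\cG f$ for all $f\in\cD$.
\end{theorem}

This is~\cite[Theorem 2.8]{CKK22}. The moment bound there carries a factor
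$M\geq1$, and that paper leaves open whether $P_t\rho\leq M\E^{\omega t}\rho$
holds with $M=1$. By~\eqref{eq:main-moment} it does.

\begin{remark}[The growth of $\cA f$]\label{rem:generator}
The definition of the weak generator in~\cite{CKK22} asks that $\cA f$ be
bounded. With that requirement the inclusion $\cD\subseteq\dom(\cA)$ is false in
general. Indeed, \eqref{eq:riccati} and~\eqref{eq:main-affine} force
$\cA e_u=-(F(u)+\ip{\cdot}{R(u)})e_u$. Let $\pi_1,\pi_2$ be the orthogonal
projections onto two orthogonal lines in $H$, and take $b=0$, $m=0$, $\mu=0$ and
$B(x)=\ip{x}{\pi_1}\pi_2$. These parameters are admissible, $R(\pi_2)=\pi_1$,
and
\[
 \cA e_{\pi_2}(s\pi_1)=-s\qquad\text{for all }s\geq0.
\]
So linear growth must be allowed. We have kept every other requirement of the
definition. In particular, whenever $f\in\cD$ and $\cG f$ is bounded,
Theorem~\ref{thm:main} places $f$ in the domain in the narrower sense too.
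\end{remark}

\begin{proof}[Outline of the proof]
Once~\eqref{eq:riccati} is solved (Proposition~\ref{prop:riccati}), we have an
explicit solution of $\partial_tV=\cG V$ for each initial value $f\in\cD$. The
minimum principle shows that $f\leq\lambda\rho$ implies
$V(t,\cdot)\leq\lambda\E^{\omega t}\rho$ for $\lambda\geq0$
(Proposition~\ref{prop:comparison}). This implication makes $f\mapsto V(t,x)$
the integral against a probability measure (Lemma~\ref{lem:measure}), and these
measures are the transition probabilities.
\end{proof}

\section{Solution of the generalized Riccati equations}\label{sec:riccati}

\begin{proposition}\label{prop:riccati}
For each $u\in\Hp$ the equations~\eqref{eq:riccati} have a unique solution. We
have $\phi(t,0)=0$, $\psi(t,0)=0$ and, for $s,t\geq0$,
\begin{equation}\label{eq:flow}
 \psi(s+t,u)=\psi(t,\psi(s,u)),\qquad
 \phi(s+t,u)=\phi(s,u)+\phi(t,\psi(s,u)).
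\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:parts} and Lemma~\ref{lem:FR}, the vector field $y\mapsto R(y^+)$
is Lipschitz on bounded subsets of $\cH$. Let $y\colon[0,T_*)\to\cH$ be the
maximal solution of $y'=R(y^+)$ with $y(0)=u$ (Theorem~\ref{thm:ode}). Since
$\ip{y^+}{y^-}=0$, we get from~\eqref{eq:parts} and~\eqref{eq:signs} that
\[
 \frac{\D}{\D t}\norm{y^-}^2=-2\ip{R(y^+)}{y^-}\leq0.
\]
As $u^-=0$, the solution stays in $\Hp$, and so $y'=R(y)$. Now~\eqref{eq:signs}
gives $\frac{\D}{\D t}\norm{y}^2\leq2c\norm{y}^2$. Hence
$\norm{y(t)}\leq\E^{ct}\norm{u}$ and $T_*=\infty$. Set $\psi(t,u)\df y(t)$ and
$\phi(t,u)\df\int_0^tF(y(s))\D s\geq0$.

The second component of any solution of~\eqref{eq:riccati} solves $y'=R(y^+)$
and determines the first, so the solution is unique. The remaining assertions
follow from uniqueness.
\end{proof}

\section{Construction of the affine process in
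\texorpdfstring{$\Hp$}{the positive cone}}\label{sec:existence}

\subsection{Preliminaries: the minimum principle}
We need three facts about $\cG$.

\begin{lemma}\label{lem:G}
Let $u,x\in\Hp$.
\begin{enumerate}
\item\label{it:exp} $\cG e_u(x)=-\big(F(u)+\ip{x}{R(u)}\big)e_u(x)$.
\item\label{it:rho} $\cG\rho(x)\leq\omega\rho(x)$.
\item\label{it:min} If $f\in\cC$ attains its minimum over $\Hp$ at $x$, then
 $\cG f(x)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{it:exp}, insert $e_u'(x)=-e_u(x)u$ and $e_u(x+\xi)=e_u(x)e_u(\xi)$
into~\eqref{eq:G}. For~\ref{it:rho}, we use~\eqref{eq:bounds}:
\begin{align*}
 \cG\rho(x)&=2\ip{b+B(x)}{x}
 +\int_E\big(\norm{\xi}^2+2\ip{\xi-\chi(\xi)}{x}\big)\,\nu(x,\D\xi)\\
 &\leq c\,(1+2\norm{x})(1+\norm{x})\leq4c\rho(x).
\end{align*}
For~\ref{it:min}, let $v\df f'(x)$. For each $h\in\Hp$, the function
$s\mapsto f(x+sh)$ on $[0,\infty)$ is minimal at $s=0$. So $\ip{v}{h}\geq0$, and
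$v\in\Hp$ by self-duality. The function $s\mapsto f(sx)$ on $[0,\infty)$ is
minimal at $s=1$, so $\ip{v}{x}=0$. We discard the nonnegative term
$f(x+\xi)-f(x)$ in~\eqref{eq:G} and apply conditions~\ref{it:b} and~\ref{it:B}
of Definition~\ref{def:admissible} to the pair $(v,x)$:
\[
 \cG f(x)\geq\ip{b+B(x)}{v}-\int_E\ip{\chi(\xi)}{v}\,\nu(x,\D\xi)\geq0.\qedhere
\]
\end{proof}

\subsection{Positivity of the semigroup}
The next proposition is the heart of the proof.

\begin{proposition}\label{prop:comparison}
For each $t\geq0$ there is a unique linear map $Q_t\colon\cD\to\cD$ with
$Q_te_u=\E^{-\phi(t,u)}e_{\psi(t,u)}$ for all $u\in\Hp$. For $f\in\cD$ and
$\lambda\geq0$,
\begin{equation}\label{eq:comparison}
 f\leq\lambda\rho\quad\Longrightarrow\quad Q_tf\leq\lambda\E^{\omega t}\rho.
\end{equation}
\end{proposition}

\begin{proof}
Fix a representation $f=\sum_{j=1}^na_je_{u_j}$ and put
\[
 V(t,x)\df\sum_{j=1}^na_j\,\E^{-\phi(t,u_j)-\ip{x}{\psi(t,u_j)}}.
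\]
Then $V$ is bounded, $V(t,\cdot)\in\cD$ and $V(0,\cdot)=f$.
By~\eqref{eq:riccati} and Lemma~\ref{lem:G}~\ref{it:exp} we have
$\partial_tV=\cG V$. Suppose that $f\leq\lambda\rho$ with $\lambda>0$, and let
\[
 W(t,x)\df\lambda\rho(x)-\E^{-\omega t}V(t,x).
\]
Then $W(0,\cdot)\geq0$, and Lemma~\ref{lem:G}~\ref{it:rho} gives
\begin{equation}\label{eq:super}
 \partial_tW-\cG W+\omega W=\lambda(\omega\rho-\cG\rho)\geq0.
\end{equation}

Fix $T>0$. The function $W$ attains its infimum on $[0,T]\times\Hp$. Indeed, a
minimizing sequence $(t_k,x_k)$ is bounded, because $V$ is bounded and
$\lambda>0$. Along a subsequence, $t_k\to t_*$ and $x_k\to x_*\in\Hp$ weakly.
Since $\psi(t_k,u_j)\to\psi(t_*,u_j)$ in norm, $V(t_k,x_k)\to V(t_*,x_*)$. Also
$\rho(x_*)\leq\liminf_k\rho(x_k)$. So $(t_*,x_*)$ is a minimizer.

Suppose that $W(t_*,x_*)<0$. Then $t_*>0$, and therefore
$\partial_tW(t_*,x_*)\leq0$. Lemma~\ref{lem:G}~\ref{it:min}, applied to
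$W(t_*,\cdot)\in\cC$, gives $\cG W(t_*,x_*)\geq0$. So the left-hand side
of~\eqref{eq:super} is negative at $(t_*,x_*)$, a contradiction. As $T$ was
arbitrary, $V(t,\cdot)\leq\lambda\E^{\omega t}\rho$ for all $t\geq0$. The case
$\lambda=0$ follows by letting $\lambda\downarrow0$.

If $f=0$, the case $\lambda=0$ applied to the coefficients $\pm a_j$ shows that
$V=0$. Hence $Q_tf\df V(t,\cdot)$ does not depend on the representation of $f$,
and it has the required properties.
\end{proof}

An implication of the form~\eqref{eq:comparison} is all that is needed to
produce a measure.

\begin{lemma}\label{lem:measure}
Let $K>0$ and let $\ell\colon\cD\to\R$ be linear with $\ell(1)=1$. Assume that
for all $f\in\cD$ and $\lambda\geq0$,
\begin{equation}\label{eq:ell}
 f\leq\lambda\rho\quad\Longrightarrow\quad\ell(f)\leq\lambda K.
\end{equation}
Then there is a unique probability measure $p$ on $\cB(\Hp)$ with
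$\ell(f)=\int f\D p$ for all $f\in\cD$. It satisfies $\int\rho\D p\leq K$.
\end{lemma}

\begin{proof}
Taking $\lambda=0$ shows that $\ell$ is positive, so
$|\ell(f)|\leq\norm{f}_\infty$. Hence $\ell$ extends continuously to the uniform
closure $\Dbar$ of $\cD$. The implication~\eqref{eq:ell} persists, because $\cD$
contains the constants, so that each $f\in\Dbar$ can be approximated uniformly
from below. The space $\Dbar$ is a closed algebra of bounded weakly continuous
functions. By the Weierstrass approximation theorem it contains $\theta\circ f$
whenever $f\in\Dbar$ and $\theta\colon\R\to\R$ is continuous. In particular it
is closed under absolute values, and hence under maxima.

Let $f_n\in\Dbar$ decrease pointwise to $0$, and let $\lambda>0$. The sets
$\{f_n\geq\lambda\rho\}$ are bounded and weakly closed, hence weakly compact.
They decrease to the empty set, so they are empty for large $n$. For such $n$ we
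have $0\leq\ell(f_n)\leq\lambda K$. Thus $\ell(f_n)\to0$, and the Daniell-Stone
theorem (Theorem~\ref{thm:daniell}) yields $p$ on $\sigma(\Dbar)=\cB(\Hp)$.
Uniqueness follows from the monotone class theorem (Theorem~\ref{thm:monotone}).

Finally, let $(v_j)$ be dense in $\{v\in\Hp\colon\norm{v}\leq1\}$, so that
$\norm{x}=\sup_j\ip{x}{v_j}$ on $\Hp$. The functions
\[
 \rho_n\df1+\max_{j\leq n}\big(\min\{\ip{\cdot}{v_j},n\}\big)^2
\]
increase to $\rho$. They belong to $\Dbar$, because
$\min\{\ip{\cdot}{v},n\}=-\log\max\{e_v,\E^{-n}\}$. So
$\int\rho_n\D p=\ell(\rho_n)\leq K$, and monotone convergence gives
$\int\rho\D p\leq K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The statement on the Riccati equations is Proposition~\ref{prop:riccati}. That
proposition also gives $Q_t1=1$, $Q_0f=f$ and $Q_tQ_sf=Q_{t+s}f$ for $f\in\cD$.

\medskip
\emph{Step 1: The process.} Fix $t\geq0$ and $x\in\Hp$.
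By~\eqref{eq:comparison}, Lemma~\ref{lem:measure} applies to $\ell(f)=Q_tf(x)$
with $K=\E^{\omega t}\rho(x)$. It gives a probability measure $p_t(x,\cdot)$ on
$\Hp$ with
\begin{equation}\label{eq:kernel}
 \int f(y)\,p_t(x,\D y)=Q_tf(x)\quad(f\in\cD),\qquad
 \int\rho(y)\,p_t(x,\D y)\leq\E^{\omega t}\rho(x).
\end{equation}
The function $P_tf(x)\df\int f(y)\,p_t(x,\D y)$ is measurable in $x$ for
$f\in\cD$, and hence for all bounded Borel $f$ by Theorem~\ref{thm:monotone}. So
$p_t$ is a Markov kernel. Since probability measures are determined by their
integrals on $\cD$, the semigroup property of $(Q_t)_{t\geq0}$ gives
\[
 p_0(x,\cdot)=\delta_x,\qquad p_{t+s}(x,\cdot)=\int p_s(y,\cdot)\,p_t(x,\D y).
\]
As $\Hp$ is Polish, Theorem~\ref{thm:kolmogorov} provides a Markov process $X$
with these transition kernels. Now~\eqref{eq:kernel}
gives~\eqref{eq:main-affine} and~\eqref{eq:main-moment}.

\medskip
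\emph{Step 2: The generator.} By linearity it suffices to treat $f=e_u$.
By~\eqref{eq:main-affine}, the map $t\mapsto P_tf(x)$ is $C^1$, with derivative
\[
 -\big(F(\psi(t,u))+\ip{x}{R(\psi(t,u))}\big)P_tf(x).
\]
At $t=0$ this equals $\cG f(x)$, by Lemma~\ref{lem:G}~\ref{it:exp}. For
$t\leq1$ its absolute value is at most $C(1+\norm{x})$, where $C$ does not depend
on $t$ or $x$. So $\cG f$ is continuous with at most linear growth, and as
$h\downarrow0$ the quotients $(P_hf-f)/h$ converge pointwise to $\cG f$,
dominated by $C(1+\norm{\cdot})$. This bound is $p_t(x,\cdot)$-integrable
by~\eqref{eq:kernel}. Dominated convergence gives, for all $t\geq0$,
\[
 \partial_tP_tf(x)=\lim_{h\downarrow0}P_t\Big(\frac{P_hf-f}{h}\Big)(x)
 =P_t\cG f(x).
\]
Integrating in $t$ yields~\eqref{eq:dynkin} with $\cA f=\cG f$. \qed

\section{Conclusions and outlook}\label{sec:outlook}
The existence theorem rests on the sign conditions~\eqref{eq:signs} and the three
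facts in Lemma~\ref{lem:G}. Since the Riccati flow is never differentiated in
its initial value, second moments play no essential role.

\subsubsection*{On the moment condition}
Section~5 of~\cite{CKK22} asks whether first moments suffice. They do. Replace
$\norm{\xi}^2$ by $\kappa(\xi)\df\min\{\norm{\xi},\norm{\xi}^2\}$ in
Definition~\ref{def:admissible} and in the definitions of $\nu$, $c$ and $R$.
Then~\eqref{eq:bounds} and the proof of Lemma~\ref{lem:FR} hold with
$\kappa(\xi)$ in place of $\norm{\xi}^2$, and Section~\ref{sec:riccati} is
unchanged. Next replace $\rho$ by $\sqrt{\rho}$, whose first and second
derivatives have norm at most $1$. Every $f\in\cD+\R\sqrt\rho$ has bounded first
and second derivatives on $\Hp$, so the integrand in~\eqref{eq:G} is bounded by
a multiple of $\kappa(\xi)$. Moreover,
\[
 \cG\sqrt{\rho}\,(x)\leq\norm{b+B(x)}+\int_E\kappa(\xi)\,\nu(x,\D\xi)
 \leq\omega\sqrt{\rho(x)}.
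\]
The rest of Section~\ref{sec:existence} applies word for word, with
$\sqrt{\rho_n}$ in place of $\rho_n$. So Theorem~\ref{thm:main} holds under the
weaker assumption, with~\eqref{eq:main-moment} replaced by
$P_t\sqrt\rho\leq\E^{\omega t}\sqrt\rho$.

\subsubsection*{On other state spaces}
The operator structure entered the proof only through the decomposition
$u=u^+-u^-$. Every self-dual cone in a separable Hilbert space admits such a
decomposition, with $u^+$ the nearest point of the cone to $u$, so the proof
covers all these cones. It does not cover the cone of positive trace class
operators, nor does it address diffusion terms.

\appendix
\section{Standard results}\label{sec:appendix}
Besides weak (sequential) compactness of closed balls in Hilbert space and the
Weierstrass approximation theorem, we have used the following.

\begin{theorem}[Picard-Lindel\"of, see {\cite[\S1]{Dei77}}]\label{thm:ode}
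Let $Y$ be a Banach space, $u\in Y$, and let $G\colon Y\to Y$ be Lipschitz on
bounded sets. Then $y'=G(y)$, $y(0)=u$ has a unique maximal $C^1$ solution
$y\colon[0,T_*)\to Y$. If $T_*<\infty$, then $y$ is unbounded.
\end{theorem}

\begin{theorem}[Daniell-Stone, see {\cite[Section 4.5]{Dud02}}]\label{thm:daniell}
Let $L$ be a vector space of bounded real functions on a set that contains $1$
and is closed under pairwise maxima. Let $\ell\colon L\to\R$ be linear and
positive, with $\ell(1)=1$ and $\ell(f_n)\to0$ whenever $f_n\downarrow0$
pointwise. Then $\ell$ is the integral against a probability measure on
$\sigma(L)$.
\end{theorem}

\begin{theorem}[Monotone classes, see {\cite[Chapter I, Theorem 8]{Pro04}}]
\label{thm:monotone}
Let $L$ be a vector space of bounded real functions on a set that contains $1$
and is closed under limits of uniformly bounded increasing sequences. If $L$
contains a family $\mathcal{M}$ that is closed under products, then $L$ contains
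all bounded $\sigma(\mathcal{M})$-measurable functions.
\end{theorem}

\begin{theorem}[Kolmogorov, see {\cite[Theorem 8.4]{Kal02}}]\label{thm:kolmogorov}
Let $(p_t)_{t\geq0}$ be Markov kernels on a Polish space that satisfy
$p_0(x,\cdot)=\delta_x$ and the Chapman-Kolmogorov equations. Then for every
initial law there is a time-homogeneous Markov process with these transition
kernels.
\end{theorem}

\end{document}
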